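# Optimal error rates for spectral clustering on intersecting manifolds of varying dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove finite-sample guarantees for standard normalized spectral clustering when the clusters intersect and may have different dimensions. The data are noisy samples from finitely many Lipschitz manifolds, or more general sets with a Poincaré inequality. The graph uses only pairwise distances, and its bandwidth may be of the order of the connectivity threshold. Under a codimension condition, every point outside a thin neighborhood of the intersections is labeled correctly. For two smooth manifolds meeting nondegenerately, the condition holds whenever the dimensions differ or the codimension is at least three. If the noise level is at least the connectivity scale, the error is then within a constant factor of the Bayes risk. For equal dimensions and codimension two the algorithm is still consistent, but no polynomial rate holds for all configurations. We also prove a rate at which the spectrum decouples into the spectra of the individual pieces.

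**MSC2020 classes.** 62H30, 62G20, 60J27, 31C20, 05C50

## 1 Introduction

### 1.1 Motivation and Discussion

We study how accurately the spectral clustering algorithm of Ng, Jordan and Weiss [17] separates manifolds that cross each other. The algorithm sees only distances, so it joins points of different manifolds near every intersection. It has therefore long been regarded as unable to resolve intersections (see, e.g., [5]), and multi-manifold methods have relied on tangent spaces, flatness or angles.

Bungert and Slepčev [7] showed that this view is too pessimistic. On two smooth manifolds the normalized graph Laplacian asymptotically decouples, unless the dimensions agree and the intersection has codimension one. Their result has no rate, and they ask for statistical guarantees at finite sample size.

We answer this question, and find that in most configurations the unmodified algorithm is optimal up to a constant. Consider two smooth manifolds of dimensions $d_1\le d_2$ whose intersection is nondegenerate and has codimension $m$ in the second one. Let the noise level satisfy $\sigma\ge(\log n/n)^{1/d_2}$, and take a bandwidth of order $\sigma$. The Bayes classifier, which knows the manifolds and the densities, mislabels a fraction of order $\sigma^m$. For spectral clustering we obtain the following.

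| Configuration | Fraction of mislabeled points |
|---|---|
| $d_1<d_2$ | of order $\sigma^m$ |
| $d_1=d_2$, $m\ge3$ | of order $\sigma^m$ |
| $d_1=d_2$, $m=2$ | $O(1/\log(1/\sigma))$; for each $\theta>0$, at least $\sigma^\theta$ in some example |

The upper bounds extend to any number of pieces, and allow boundaries, corners, tangential contact, discontinuous densities and adversarial noise. Their constants do not depend on the ambient dimension.

The first two rows cannot be obtained from the usual spectral gap argument. At bandwidth $\varepsilon$ that argument gives the error $\varepsilon^{m-2}$ for $m>2$, and $1/\log(1/\varepsilon)$ for $m=2$. For a curve piercing a surface, the example simulated in [7], the true error is of order $\varepsilon^2$.

Our proof writes the embedding of a point as an average over a random walk started there. If $m>2$, a walk started a few bandwidths from the intersection is likely to miss it. If $m=2$, the walk on the surface is usually absorbed by the curve. However, the eigenfunctions of the walk are smaller on the curve by a factor $\varepsilon^{1/2}$. Absorption thus shortens the embedded vector without turning it, and the row normalization of [17] restores its length. The main difficulty is that the degrees on different pieces differ by powers of $\varepsilon$, so that the graph has no uniform volume doubling property.

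**Outline.** Section 2 contains the setting and the results. Section 3 collects volume and capacity estimates. In Section 4 we derive the random walk representation and a uniform bound for eigenvectors. The main theorems are proved in Section 5. The appendix transfers the Poincaré inequality to the sampled graph.

### 1.2 Related literature

#### 1.2.1 Clustering on intersecting manifolds

Arias-Castro [3] analyzes distance-based clustering for separated clusters of mixed dimensions. For intersecting clusters, the closest guarantee is that of Arias-Castro, Lerman and Zhang [5]. They treat two $C^2$ manifolds of equal dimension meeting at a positive angle, and show that a method based on local covariances errs only near the intersection. Their method also covers codimension one, which ours does not. Other procedures that use geometric information beyond proximity are studied in [1, 4, 9]. García Trillos, He and Li [13] and Chen and Li [8] prove spectral convergence rates for graphs with angle constraints, which suppress edges between manifolds.

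For the ordinary graph our starting point is [7]. We take two devices from its recovery sequences: the logarithmic cutoff, and the extension of a function from a manifold to the nearby points of a manifold of higher dimension.

#### 1.2.2 Spectral embeddings and random walks

Schiebinger, Wainwright and Yu [18] and García Trillos, Hoffmann and Hosseini [14] show that most points of a well-separated mixture are embedded near orthogonal directions. Our first step in Section 5.2 is an $L^2$ estimate of this kind. Optimality of a spectral method for Gaussian mixtures is proved in [15]. Divol [11] studies graph Laplacians of doubling measures with a coarse Poincaré inequality, a class that contains our individual pieces but not, uniformly in the bandwidth, their unions.

The description of low eigenvectors through hitting probabilities and capacities comes from metastability theory [6]. We also use Nash's method [16], Agmon's exponential weights [2], and the discretization technique of [10].

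### Notation

Balls are closed. The constants $c,C>0$ may change from line to line. Unless indicated otherwise, they depend only on the parameters $K,C_0,a,\gamma,d_i,m_i$ introduced below. We write $X\asymp Y$ if $cY\le X\le CY$, and set $\operatorname{dist}(x,\emptyset)=\infty$.

## 2 Setup and main results

### 2.1 Geometry of the space

Let $M_1,\dots,M_K\subset\mathbb R^D$ be compact sets, called pieces, whose union has diameter at most one. Let $\mu_i$ be a probability measure on $M_i$, and fix $C_0\ge1$. We draw $n$ independent points by choosing a label $i$ with probability $\alpha_i\ge1/C_0$ and then sampling from $\mu_i$. The sample is $V$, and $V_i$ is the set of points with label $i$.

**Assumption 1.** There are integers $d_i\ge1$ such that for $x\in M_i$, $0<s\le1$ and Lipschitz $u:M_i\to\mathbb R$,
$$C_0^{-1}s^{d_i}\le\mu_i(B(x,s))\le C_0s^{d_i},\qquad \min_{t\in\mathbb R}\int_{B(x,s)}|u-t|^2\,d\mu_i\le C_0s^2\int_{B(x,C_0s)}(\operatorname{lip}u)^2\,d\mu_i .$$

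Here $\operatorname{lip}u$ is the pointwise Lipschitz constant. The assumption holds for compact connected Lipschitz manifolds, with or without boundary, carrying a density bounded above and below. We put $d_*=\max_i d_i$.

Let $\varepsilon>0$ be the maximal edge length. The next assumption says that each piece meets the pieces of lower or equal dimension in codimension at least two.

**Assumption 2.** There are a radius $r\in[\varepsilon,1]$, possibly empty sets $\Sigma_i\subset M_i$, and exponents $m_i\ge2$ with the following properties.

(i) If $x\in M_i$ and $\operatorname{dist}(x,M_j)\le3\varepsilon$ for some $j\ne i$ with $d_j\le d_i$, then $\operatorname{dist}(x,\Sigma_i)\le r$.

(ii) For $r\le s\le t$, the part of $\Sigma_i$ in any ball of radius $t$ can be covered by at most $C_0(t/s)^{d_i-m_i}$ balls of radius $s$.

We set $m=\min_i m_i$ and
$$\kappa_i(t)=\begin{cases}t^{m_i-2}&\text{if }m_i>2,\\ 1/\log(e/t)&\text{if }m_i=2,\end{cases}\qquad \kappa=\max_i\kappa_i(r).$$
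In all cases $\kappa\le C/\log(e/r)$. The optimal rate needs one further condition.

**Assumption 3.** For each $i$, either $m_i>2$, or $\operatorname{dist}(M_i,M_j)\ge1/C_0$ for all $j\ne i$ with $d_j=d_i$.

*Remark 2.1.* Consider two connected smooth manifolds with a nondegenerate intersection of dimension $d_{12}<d_1\le d_2$, as in [7]. Then $\operatorname{dist}(x,M_1\cap M_2)\le C\operatorname{dist}(x,M_j)$ for $x\in M_i$ and $j\ne i$, by [7, Lemma A.1]. Hence we can take $r=C\varepsilon$, $\Sigma_2=M_1\cap M_2$ and $m_2=d_2-d_{12}$.

If $d_1<d_2$, then $m_2\ge2$. Taking $\Sigma_1=\emptyset$ and $m_1=m_2+1$, we see that Assumptions 2 and 3 always hold. If $d_1=d_2$, we take $\Sigma_1=\Sigma_2$ and $m_1=m_2$. Assumption 2 then holds for $m\ge2$, and Assumption 3 for $m\ge3$.

### 2.2 Graph construction

**Assumption 4.** We have $n\varepsilon^{d_*}\ge C_1\log n$ for a sufficiently large constant $C_1$. The weights $w:V\times V\to[0,1]$ are symmetric, and for some $a\in(0,1]$,
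$$a\,\mathbf 1_{\{|x-y|\le a\varepsilon\}}\le w(x,y)\le\mathbf 1_{\{|x-y|\le\varepsilon\}}\qquad(x\ne y).\tag{2.1}$$

*Remark 2.2 (Noise).* Suppose that we observe only points $\tilde x$ with $|\tilde x-x|\le\sigma$. Let $a\mathbf 1_{[0,1/2]}\le\eta\le\mathbf 1_{[0,1]}$ and $\ell\ge8\sigma$. Then $w(x,y)=\eta(|\tilde x-\tilde y|/\ell)$ satisfies (2.1) with $\varepsilon=5\ell/4$ and with $a$ replaced by $\min\{a,1/5\}$.

### 2.3 The normalized graph Laplacian and spectral clustering

Let $\deg(x)=\sum_yw(x,y)$. Denote by $\lambda_1\le\lambda_2\le\cdots$ the eigenvalues, and by $u_1,u_2,\dots$ orthonormal eigenvectors, of
$$\mathcal Lu(x)=\frac1{\varepsilon^2}\Big(u(x)-\sum_y\frac{w(x,y)}{\sqrt{\deg(x)\deg(y)}}\,u(y)\Big).$$
The algorithm of [17] maps $x$ to the unit vector $\Psi(x)$ in the direction of $(u_1(x),\dots,u_K(x))$. It then chooses centers $c_1,\dots,c_K$ minimizing $\sum_x\min_j|\Psi(x)-c_j|^2$, and labels each point by a nearest center. We allow any centers whose cost is within a fixed factor $\gamma\ge1$ of the minimum.

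The error $\operatorname{err}$ of a labeling is the fraction of mislabeled points, minimized over permutations of the labels. We write $\lambda_k^0$ for the eigenvalues of the *oracle graph*, in which all edges between different sets $V_i$ are deleted and the degrees are recomputed.

### 2.4 Main results

Lemma 3.1 provides an event $\Omega$, not depending on the weights, with
$$\mathbb P(\Omega)\ge1-\exp(-cn\varepsilon^{d_*}).$$
On $\Omega$ our estimates hold simultaneously for all weights satisfying (2.1).

**Theorem 2.1 (Clustering).** *Suppose that Assumptions 1, 2 and 4 hold and that $r\le c$. Then $\operatorname{err}\le C\kappa$ on $\Omega$.*

*If Assumption 3 holds as well, then on $\Omega$, after a permutation of the labels, every $x\in V_i$ with $\operatorname{dist}(x,\Sigma_i)\ge Cr$ receives the label $i$. In particular,*
$$\operatorname{err}\le Cr^m .$$

For the lower bound, let $\tilde x=x+\sigma\xi_x$, where $0<\sigma\le1$ and the $\xi_x$ are independent and uniform in the unit ball. The Bayes risk $\mathfrak b$ is the smallest probability of mislabeling one observation when the model is known.

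**Theorem 2.2 (Lower bound).** *Every clustering procedure has $\operatorname{err}\ge\mathfrak b/2$ with probability at least $1-K!\,e^{-n\mathfrak b/8}$. Under Assumption 1, for $i\ne j$ with $d_j\le d_i$,*
$$\mathfrak b\ge c_D\,\mu_i\big(\{\operatorname{dist}(\cdot,M_j)\le\sigma/4\}\big).$$

The two theorems and Remark 2.2 give the following.

**Corollary 2.3 (Optimality).** *Suppose that Assumptions 1–3 hold with $r=C_0\varepsilon$ for all small $\varepsilon$. Suppose also that, for some $i\ne j$ with $d_j\le d_i$, we have $\mu_i(\{\operatorname{dist}(\cdot,M_j)\le s\})\ge s^m/C_0$ for small $s$. Use the weights of Remark 2.2 with*
$$\ell=8\sigma+(C_1\log n/n)^{1/d_*}.$$
*If $\ell$ is small, then $\operatorname{err}\le C\ell^m$ on $\Omega$. If moreover $\sigma\ge(\log n/n)^{1/d_*}$, then $\operatorname{err}\le C_D\,\mathfrak b$ on $\Omega$.*

The bounds can match for tangential contact too. If two $d$-dimensional manifolds, $d\ge3$, touch at one point and separate quadratically, then $r\asymp\sqrt\varepsilon$ and $m=d$. For $\varepsilon\asymp\sigma$ both bounds are then of order $\sigma^{d/2}$. For noise below the connectivity scale we claim no optimality.

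Assumption 3 cannot be dropped.

**Theorem 2.4 (Equal dimensions, codimension two).** *For every $\theta\in(0,1)$ and $a\in(0,1]$ there are two round $2$-spheres in $\mathbb R^5$, meeting orthogonally in one point, with the following property. For the uniform distribution on their union, under Assumption 4 and for small $\varepsilon$, we have on $\Omega$*
$$\operatorname{err}\ge c_\theta\,\varepsilon^{2\theta},\qquad \lambda_2\ge \frac{c_\theta}{\log(1/\varepsilon)}.$$

We do not determine the exact clustering rate in this case. Our last result quantifies the decoupling found in [7].

**Theorem 2.5 (Eigenvalues).** *Suppose that Assumptions 1, 2 and 4 hold, let $k\in\mathbb N$, and let $r\le c_k$. Then on $\Omega$*
$$|\lambda_k-\lambda_k^0|\le C_k(\kappa+\varepsilon\lambda_k^0).$$
*In particular, for $r\le c$ we have $\lambda_K\le C\kappa$ and $\lambda_{K+1}\ge c$.*

Eigenvalue estimates for a single manifold, such as those of [12], thus carry over to unions with the additional error $C_k(\kappa+\varepsilon)$. By Theorem 2.4, the logarithmic rate for $m=2$ cannot be improved in general.

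## 3 Volume and capacity estimates

From now on, except in Section 5.3, we dilate $\mathbb R^D$ by the factor $N=1/\varepsilon$. Edges then have length at most $1$, the union has diameter at most $N$, and the radius in Assumption 2 becomes $\varrho=rN\ge1$. We always assume that $r$, and hence $\varepsilon$, is small in terms of all parameters fixed so far. Put
$$\omega_i=n\varepsilon^{d_i},\qquad W_i=(n\omega_i)^{-1/2}=\omega_i^{-1}N^{-d_i/2},\qquad \deg_i(x)=\sum_{y\in V_i}w(x,y),$$
$$E(f;S)=\frac12\sum_{x,y\in S}w(x,y)(f(x)-f(y))^2,\qquad E(f)=E(f;V).$$
For the associated bilinear form on any set $S$ we have
$$E(\phi f)=E(f,\phi^2f)+\frac12\sum_{x,y}w(x,y)f(x)f(y)(\phi(x)-\phi(y))^2.\tag{3.1}$$

The next lemma, proved in the appendix, is the only use of randomness in the upper bounds.

**Lemma 3.1.** *Under Assumptions 1 and 4 there is an event $\Omega$ with $\mathbb P(\Omega)\ge1-\exp(-cn\varepsilon^{d_*})$ on which the following hold.*

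*(a) $\#(V_i\cap B(x,\rho))\le C\omega_i\rho^{d_i}$ for $x\in\mathbb R^D$ and $\rho\ge1$. The reverse inequality, with a constant $c$, holds for $x\in M_i$ and $a/2\le\rho\le N$. In particular $\#V_i\asymp n$, and $\deg_i\asymp\omega_i$ on $V_i$.*

*(b) For $x\in M_i$, $\rho\ge1$ and $f:V_i\to\mathbb R$,*
$$\min_{t}\ \omega_i\sum_{V_i\cap B(x,\rho)}(f-t)^2\le C\rho^2E(f;V_i\cap B(x,C\rho)).$$

We work on $\Omega$. Fix a value $d\in\{d_1,\dots,d_K\}$, let $\omega=n\varepsilon^d$ and $W=(n\omega)^{-1/2}$, and define
$$L=\bigcup_{d_i=d}V_i,\qquad H=\bigcup_{d_j>d}V_j,\qquad \nu(x)=\sum_{y\in L\cup H}w(x,y).$$
For the rest of this section and in Section 4, balls are understood as subsets of $L\cup H$, and $\nu$ as a measure on this set.

We have $\nu\asymp\omega$ on $L$. A ball of radius $\rho\ge1$ contains at most $C\omega\rho^d$ vertices, because $\omega_j\rho^{d_j}=n(\rho/N)^{d_j}$ and $\#V=n$. Each vertex sends weight at most $C\omega_j$ to $V_j$. By the symmetry of $w$,
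$$\nu(B(x,\rho))\le C\omega^2\rho^d,\qquad \nu(V_j\cap B(x,\rho))\le C\varepsilon^{d_j-d}\omega^2\rho^d\quad(d_j\ge d).\tag{3.2}$$

For a piece with $d_i=d$ let
$$U_i=V_i\cup\{y\in H:\operatorname{dist}(y,V_i)\le1\}.$$
Assumption 2(i) gives, for $j\ne i$ with $d_j\le d$,
$$y\in U_i,\quad \operatorname{dist}(y,M_j)\le1\quad\Longrightarrow\quad\operatorname{dist}(y,\Sigma_i)\le2\varrho.\tag{3.3}$$

**Lemma 3.2.** *Suppose that Assumption 2 holds. Let $d_i=d$ and $B=B(x,\rho)$ with $\rho\ge1$.*

*(a) For $s\ge\varrho$ we have $\nu(B\cap\{\operatorname{dist}(\cdot,\Sigma_i)\le s\})\le C\omega^2\rho^d(s/\rho)^{m_i}$.*

*(b) If $\rho\ge2\varrho$, there is a function $0\le\chi\le1$, equal to one where $\operatorname{dist}(\cdot,\Sigma_i)\le2\varrho$, such that*
$$E(\chi;B)+\rho^{-2}\sum_B\nu\chi\le C\omega^2\rho^{d-2}\kappa_i(\varrho/\rho).$$

*(c) If $\rho\le N$, the edges with both endpoints in $H$ and at least one in $U_i\cap B$ have total weight at most*
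$$C\omega^2\rho^{d-2}\cdot r\varepsilon\rho\cdot\min\{1,\varrho/\rho\}^{m-2}.$$

*Proof.* (a) For $s\ge\rho$ use (3.2). Otherwise cover the set by $C(\rho/s)^{d-m_i}$ balls of radius $Cs$ and apply (3.2) to each.

(b) Let $\chi_l$ be the piecewise linear function of $\operatorname{dist}(\cdot,\Sigma_i)$ that equals $1$ up to $2^l\varrho$ and $0$ from $2^{l+1}\varrho$ on. By (a),
$$E(\chi_l;B)\le C\omega^2\rho^{d-2}(2^l\varrho/\rho)^{m_i-2},\qquad\sum_B\nu\chi_l\le C\omega^2\rho^d(2^l\varrho/\rho)^{m_i}.$$
For $m_i>2$ take $\chi=\chi_1$. For $m_i=2$ take $\chi=p^{-1}\sum_{l=1}^p\chi_l$ with $p=\lfloor\log_2(\rho/\varrho)\rfloor$. At most two of the $\chi_l$ vary along any edge, so both terms in (b) are at most $C\omega^2\rho^{d-2}/p$.

(c) Let $g=d_j-d\ge1$. A vertex of $V_j\cap U_i$ sends weight at most $C\varepsilon\omega$ to $H$. Covering $M_i$ by unit balls shows that a ball of radius $s\ge1$ contains at most $C\varepsilon^g\omega s^d$ such vertices. For $\rho\le\varrho$ the total weight is therefore at most $C\varepsilon^2\omega^2\rho^d$, which suffices since $\varepsilon\rho\le r$.

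For $\rho>\varrho$ we use that $V_j\cap U_i$ lies within distance $\varrho$ of $\Sigma_j$. By Assumption 2(ii) the weight is at most
$$C\varepsilon^{1+g}\omega^2\varrho^d(\rho/\varrho)^{d_j-m_j}=C\omega^2\rho^{d-2}\,(\varepsilon\rho)^g\,\varepsilon\varrho^{2-g}\,(\varrho/\rho)^{m_j-2}.$$
Finally, $(\varepsilon\rho)^g\le\varepsilon\rho$ and $\varepsilon\varrho^{2-g}\le r$. ∎

## 4 Random walk representation of eigenvectors

Let $P(x,y)=w(x,y)/\deg(x)$. The functions $f_k=u_k/\sqrt{\deg}$ satisfy $Pf_k=(1-\varepsilon^2\lambda_k)f_k$. They are orthonormal for $\|f\|^2=\sum_V\deg\cdot f^2$. Their natural size on $V_i$ is $W_i$, so we set
$$\|f\|_*=\max_i\max_{V_i}|f|/W_i .$$

### 4.1 The walk observed on pieces of one dimension

Let $Z$ be the chain on $L\cup H$ that, at the rings of a rate-one Poisson clock, moves from $y$ to $z$ with probability $w(y,z)/\nu(y)$. It is reversible for $\nu$. We write $\mathbb P_y$ for its law started at $y$. For $x\in L$ we write $\mathbf P^x$ for its law with initial distribution $w(x,\cdot)/\nu(x)$, so that the first step is taken at time zero.

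Let
$$T(s)=\inf\Big\{t:\int_0^t\mathbf 1_L(Z_{t'})\,dt'>s\Big\}.$$
Observing $Z$ at the times $T(s)$ removes its excursions into $H$.

**Lemma 4.1.** *For $x,y\in L$ and $0\le s\le N^2$,*
$$\mathbf P^x(Z_0\in L,\ Z_{T(s)}=y)\le C\omega^{-2}(1+s)^{-d/2}\nu(y).$$

*Proof.* The process $Z_{T(s)}$ is a Markov chain on $L$, reversible for $\nu$. Its conductances are
$$w(y,y')+\sum_{z\in H}w(y,z)\,\mathbb P_z(Z\text{ enters }L\text{ at }y'),$$
so its Dirichlet form $\tilde E$ dominates $E(\cdot;L)$. Cover each piece by balls of radius $\rho$ with $\rho$-separated centers and apply Lemma 3.1. With norms taken in $L^p(L,\nu)$, this gives
$$\|f\|_2^2\le C\rho^2\tilde E(f)+C\omega^{-2}\rho^{-d}\|f\|_1^2,\qquad1\le\rho\le N.\tag{4.1}$$

Write the probability in the statement as $p_s^x(y)\nu(y)$. Then $\|p^x_s\|_1\le1$ and $\|p^x_s\|_\infty\le\|p^x_0\|_\infty\le C\omega^{-2}$. The function $I(s)=\omega^2\|p_s^x\|_2^2$ is bounded by $C$ and satisfies $I'=-2\omega^2\tilde E(p_s^x)$. Optimizing $\rho$ in (4.1) gives $I'\le-cI^{1+2/d}$ as long as $I\ge CN^{-d}$. Hence
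$$\|p_s^x\|_2^2\le C\omega^{-2}(1+s)^{-d/2},\qquad s\le N^2.\tag{4.2}$$

By reversibility, $p_s^x(y)=\mathbb E_y\,p^x_{s/2}(Z_{T(s/2)})$. Condition on the first ring. It occurs after time $s/2$ with probability $e^{-s/2}$, and it leads to $H$ with probability at most $C\varepsilon$. Therefore
$$p_s^x(y)\le\int_0^{s/2}e^{-t}\langle p^y_{s/2-t},p^x_{s/2}\rangle\,dt+(e^{-s/2}+C\varepsilon)\|p^x_{s/2}\|_\infty .$$
By (4.2) the integral is at most $C\omega^{-2}(1+s)^{-d/2}$. Thus $S(s)=\omega^2(1+s)^{d/2}\|p_s^x\|_\infty$ satisfies $S(s)\le C+\frac12S(s/2)$ for $s\ge s_0$, where $s_0$ is a constant. It is also bounded for $s\le s_0$, so $S\le C$. ∎

The lemma lets us compare the walk with one started from $\nu$, for which the following estimates hold.

**Lemma 4.2.** *Let $t\ge1$, $\rho\ge1$ and $B=B(x,\rho)$.*

*(a) For $s>0$,*
$$\sum_{y\in B}\nu(y)\,\mathbb P_y(Z\text{ leaves }B(x,\rho+s)\text{ by time }t)\le C\omega^2(\rho+s)^de^{-cs/\sqrt t}.$$

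*(b) If $d_i=d$, $O\subset L\cup H$, and $\phi=1$ on $O\cap B$, then*
$$\sum_{y\in V_i\cap B}\nu(y)\,\mathbb P_y(Z\text{ hits }O\text{ by time }t\text{, before leaving }B)\le e\Big(tE(\phi;B)+\sum_{V_i\cap B}\nu\phi^2\Big).$$

*Proof.* (a) Let $\tau$ be the exit time and $v(y)=\mathbb E_ye^{-\tau/t}$. Put $\phi(y)=e^{\alpha(\rho+s-|x-y|)_+}-1$ with $\alpha=c/\sqrt t$. Test the equation for $v$ with $\phi^2v$, which vanishes outside $B(x,\rho+s)$, and use (3.1). In $L^2(L\cup H,\nu)$ we get
$$t^{-1}\|\phi v\|_2^2\le\frac12\sum_{y,z}w(y,z)v(y)v(z)(\phi(y)-\phi(z))^2\le C\alpha^2\big(\|\phi v\|_2^2+\nu(B(x,\rho+s+1))\big).$$
For small $c$ the first term on the right is absorbed. Since $\phi+1\ge e^{\alpha s}$ on $B$ and $v\le1$, it follows that
$$\sum_B\nu v^2\le Ce^{-2\alpha s}\omega^2(\rho+s)^d.$$
Conclude by the Cauchy–Schwarz inequality and $\mathbb P_y(\tau\le t)\le e\,v(y)$.

(b) Suppress all jumps out of $B$, let $\tau$ be the hitting time of $O$, and put
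$$v(y)=\mathbb E_y\exp\Big(-t^{-1}\int_0^\tau\mathbf 1_{V_i}(Z_s)\,ds\Big).$$
Then $v$ minimizes $tE(\cdot;B)+\sum_{V_i\cap B}\nu(\cdot)^2$ among functions equal to one on $O\cap B$. Testing the Euler–Lagrange equation with $1-v$ shows that the minimum equals $\sum_{V_i\cap B}\nu v$. Again $\mathbb P_y(\tau\le t)\le e\,v(y)$. ∎

### 4.2 A decomposition into time blocks

Fix $x\in L$ and parameters $A\ge1$, $k_0\in\mathbb Z$. For $k\ge0$ define
$$b_k=A(1+|k-k_0|),\qquad R_0=1,\qquad R_{k+1}=R_k+2^kb_k,\qquad\tau_k=T\big((4^k-1)/3\big).$$
Then $2^kb_k\le R_{k+1}\le5\cdot2^kb_k$.

*Block $k$* is the time interval from $\tau_k$ to $\min\{\tau_{k+1},\tau_k+2\cdot4^k\}$. The walk *escapes* in this block if it leaves $B(x,R_{k+1})$ during it. It *stalls* if it does not escape and $\tau_{k+1}>\tau_k+2\cdot4^k$. Let $G_k$ be the event that $Z_0\in L$ and that no escape or stall occurs before block $k$.

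Let $2^k\le N$. On $G_k$ the point $Z_{\tau_k}$ lies in $L\cap B(x,R_k)$, and by Lemma 4.1
$$\mathbf P^x(G_k,\ Z_{\tau_k}=y)\le C\omega^{-2}2^{-kd}\nu(y).\tag{4.3}$$
The strong Markov property now gives
$$\mathbf P^x(G_k,\text{ escape in block }k)\le Cb_k^de^{-cb_k},\tag{4.4}$$
$$\mathbf P^x\big(G_k,\ Z_{\tau_k+t}\in V_j\cap B(x,R_{k+1})\big)\le C\varepsilon^{d_j-d}b_k^d\qquad(t\ge0,\ d_j>d),\tag{4.5}$$
$$\mathbf P^x(G_k,\text{ stall in block }k)\le C\varepsilon b_k^d.\tag{4.6}$$
Indeed, (4.4) follows from Lemma 4.2(a), and (4.5) from (3.2) and the invariance of $\nu$. A stalling walk spends at least half of the block in $H\cap B(x,R_{k+1})$, so (4.6) follows from (4.5) and Markov's inequality. We also note that
$$\mathbf P^x(Z_0\in V_j)\le C\varepsilon^{d_j-d}.\tag{4.7}$$

### 4.3 Averaging kernels

The next proposition is the core of the paper. Part (ii) represents an eigenfunction by its values on pieces of a single dimension, although its values on $H$ may be larger by powers of $N$.

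**Proposition 4.3.** *For each integer $J\ge0$ with $2^J\le N$ there is a sub-Markov kernel $Q_J$ on $L$ with the following properties.*

*(i) $Q_J(x,y)\le C\omega^{-2}2^{-Jd}\nu(y)$.*

*(ii) If $Pf=(1-\beta)f$ with $0\le\beta\le\min\{1/2,4^{-J}\}$, then for $x\in L$*
$$f(x)=\sum_{y\in L}Q_J(x,y)(1+\vartheta_{xy})f(y)+O(\varepsilon^{1/4}W\|f\|_*),\qquad0\le\vartheta_{xy}\le C\beta4^J.$$

*(iii) For each $\delta>0$ there is $A_\delta$ such that $Q_J(x,L\setminus B(x,A_\delta2^J))\le\delta$ when $\varepsilon\le c_\delta$.*

*(iv) Suppose that Assumption 2 holds, and let $\delta>0$, $\Lambda\ge1$ and $r\le c_{\delta,\Lambda}$. Let $x\in V_i\subset L$ and*
$$C_{\delta,\Lambda}\,\varrho\le R\le\min\{N,\operatorname{dist}(x,\Sigma_i)\}.$$
*If $m_i>2$ or $2^J\le\Lambda R$, then $Q_J(x,V_i)\ge1-\delta$.*

*(v) If $d_i=d$ and $M_i$ has distance at least $N/C_0$ from the other pieces of dimension $d$, then $Q_J(x,L\setminus V_i)\le C\varepsilon^{1/4}$ for $x\in V_i$.*

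*Proof.* Let $X$ be the rate-one walk with kernel $P$ on all of $V$, with $X_0\sim P(x,\cdot)$. Conditioned on landing in $L\cup H$, a step of $X$ is a step of $Z$. We can thus couple the two walks so that they agree before the first time $\zeta\ge0$ at which $X$ is in a piece of dimension less than $d$.

Use the blocks with $k_0=0$ and $A=C\log N$, where $C$ is so large that the sum of (4.4) over $k$ is at most $N^{-d_*}$. Then $b_k\le C\log^2N$ for $k\le J$. Define
$$Q_J(x,y)=\mathbf P^x(G_J,\ \zeta>\tau_J,\ Z_{\tau_J}=y).$$
Part (i) is (4.3). By (4.4), (4.6) and (4.7), the event $G_J$ in this definition fails with probability at most $C\varepsilon^{1/2}$.

**Proof of (ii).** Define a stopping time $\tau\le4^J$ as follows. It is $0$ if $Z_0\in H$, and it is $\tau_J$ on $G_J$. Otherwise it is the time of the first escape or the end of the first stalling block, whichever comes first. Since $e^{\beta t}f(X_t)$ is a martingale,
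$$f(x)=(1-\beta)^{-1}\,\mathbf E^x\big[e^{\beta(\tau\wedge\zeta)}f(X_{\tau\wedge\zeta})\big].$$
The factor multiplying $f$ lies in $[1,1+C\beta4^J]$. The event $G_J\cap\{\zeta>\tau_J\}$ gives the sum in (ii).

For the remaining events recall that $W_j=\varepsilon^{-(d_j-d)/2}W$. In units of $W\|f\|_*$, their contributions are bounded as follows.

- If $\zeta\le\tau$, the walk stops in a piece of lower dimension. This contributes at most $C\varepsilon^{1/2}$.
- An escape contributes at most $CN^{-d_*}N^{d_*/2}\le C\varepsilon^{1/2}$.
- A stall ending in $L$ contributes at most $C\varepsilon\log^CN$, by (4.6).
- A start in $V_j\subset H$, or a stall ending there, contributes at most $C\varepsilon^{d_j-d}\varepsilon^{-(d_j-d)/2}\log^CN$, by (4.7) and (4.5).

The total is at most $C\varepsilon^{1/4}$.

**Proof of (iii).** The times $\tau_k$ do not depend on $A$ and $k_0$, so we may apply Section 4.2 to the same walk with other parameters. Take $k_0=J$, and let $A$ be a constant so large that the sum of (4.4) is at most $\delta/2$. This choice of $A$ depends only on $\delta$. Stalls and a start in $H$ have probability at most $C_A\varepsilon\log^CN\le\delta/2$. Outside these events, $|Z_{\tau_J}-x|\le5A2^J$.

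**Proof of (iv).** Let $O$ be the set of vertices of $L\cup H$ that lie outside $U_i$ or within distance $2\varrho$ of $\Sigma_i$. If $Z$ avoids $O$ up to time $\tau_J$, then $Z_{\tau_J}\in V_i$, and $\zeta>\tau_J$ by (3.3). It therefore suffices to show that $Z$ hits $O$ by time $\tau_J$ with probability at most $3\delta/4$.

Take $A$ as in (iii), and let $k_0$ be the largest integer with $10A2^{k_0}\le R$. For these parameters, an escape, a stall or a start in $H$ has probability at most $\delta/2+C_A\varepsilon\log^CN$.

For $k<J$ let $\rho_k=\min\{N,R_{k+1}\}$. The balls $B(x,\rho_k)$ and $B(x,R_{k+1})$ contain the same vertices. We may assume $R\ge20\varrho$, and distinguish two ranges of $k$.

- If $k\le k_0$, then $\rho_k\le R/2$, so the ball has distance more than $2\varrho$ from $\Sigma_i$. Put $\chi=0$.
- If $k>k_0$, then $\rho_k\ge R/10\ge2\varrho$ and $\rho_k\ge2^k\ge2^{k-k_0}R/(20A)$. Take $\chi$ from Lemma 3.2(b) with $\rho=\rho_k$.

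Let $\phi=\chi$ on $U_i$ and $\phi=1$ elsewhere. Then $\phi=1$ on $O\cap B(x,\rho_k)$. By (3.3), edges of the ball between $U_i$ and $L\setminus V_i$ carry no energy. All other edges leaving $U_i$ are covered by Lemma 3.2(c).

If $O$ has not been hit by time $\tau_k$, then $Z_{\tau_k}\in V_i$. By (4.3) and Lemma 4.2(b), the probability that $G_k$ holds and that $O$ is first hit during block $k$, before an escape, is at most
$$Cb_k^d\big(\mathbf 1_{\{k>k_0\}}\kappa_i(\varrho/\rho_k)+r\varepsilon\rho_k\big).\tag{4.8}$$

We sum over $k<J$. Since $2^{k_0}\ge\varrho/(20A)$, the second terms contribute at most
$$Cr\sum_{2^k\le N}\frac{2^k}{N}\,b_k^{d+1}\le C_A\,r\log^{d+1}(e/r).$$
If $m_i>2$, the first terms contribute at most $C_A(\varrho/R)^{m_i-2}$. If $2^J\le\Lambda R$, then $J-k_0\le C_{A,\Lambda}$, and they contribute at most $C_{A,\Lambda}\kappa_i(10\varrho/R)$. All these quantities are small when $R/\varrho$ is large and $r$ is small.

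**Proof of (v).** Use the blocks from the definition of $Q_J$, with $O=L\setminus V_i$ and $\phi=\min\{1,C_0\operatorname{dist}(\cdot,M_i)/N\}$. This function vanishes on $V_i$, equals one on $O$, and varies only along edges that meet $H$. By (3.2),
$$E(\phi;B(x,R_{k+1}))\le C\varepsilon N^{-2}\omega^2R_{k+1}^d .$$
The argument for (4.8) now gives the bound $C\varepsilon b_k^d$ for block $k$. Summing over $k$ proves (v). ∎

As a first consequence we obtain a uniform bound that needs no hypothesis on how the pieces meet.

**Corollary 4.4.** *Let $\varepsilon\le c$, and let $Pf=(1-\varepsilon^2\lambda)f$ with $\varepsilon^2\lambda\le1/2$ and $\|f\|=1$. Then $\|f\|_*\le C(1+\lambda)^{d_*/4}$.*

*Proof.* Take $J$ maximal with $4^J\le N^2/(1+\lambda)$. By (i) and $\nu\le\deg$,
$$\sum_yQ_J(x,y)|f(y)|\le\Big(\sum_yQ_J(x,y)f(y)^2\Big)^{1/2}\le C\omega^{-1}2^{-Jd/2}\le CW(1+\lambda)^{d/4}.$$
Applying (ii) for every value of $d$ gives $\|f\|_*\le C(1+\lambda)^{d_*/4}+C\varepsilon^{1/4}\|f\|_*$. The last term can be absorbed. ∎

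This proof uses only Lemma 3.1, so it also applies to each component of the oracle graph.

## 5 Proofs of the main results

### 5.1 Eigenvalues

*Proof of Theorem 2.5.* Constants in this proof may depend on $k$. Put
$$E^0(f)=\sum_iE(f;V_i),\qquad\|f\|_0^2=\sum_i\sum_{V_i}\deg_i\cdot f^2.$$
Then $\lambda_k$ and $\lambda_k^0$ are the min-max values of $N^2E(f)/\|f\|^2$ and $N^2E^0(f)/\|f\|_0^2$. Lemma 3.1(b) gives $\lambda_K^0=0$ and $\lambda_{K+1}^0\ge c$. Testing with $k$ separated tent functions of width $cN$ on $M_1$ gives $\lambda_k^0\le C$.

**Upper bound.** Let $f$ lie in the span of the first $k$ oracle eigenfunctions, with $\|f\|_0=1$, and let $P^0$ be the oracle transition kernel. By Corollary 4.4, on $V_i$ we have $|f|\le CW_i$ and $|(I-P^0)f|\le C\varepsilon^2W_i$.

Take $\chi$ from Lemma 3.2(b) for the piece $i$ and $\rho=N$, and put $g_i=(1-\chi)f$ on $V_i$. From (3.1), the inequality $1-(1-\chi)^2\le2\chi$, and $W_i^2\omega_i^2N^{d_i}=1$, we obtain
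$$E(g_i;V_i)\le E(f;V_i)+C\varepsilon^2\kappa,\qquad\sum_i\sum_{V_i}\deg_i\cdot g_i^2\ge1-C\kappa.$$
Extend $g_i$ to $y\in U_i\setminus V_i$ by its average over $V_i\cap B(y,1)$, and by zero outside $U_i$.

If $j\ne i$ and $d_j\le d_i$, then $g_i$ vanishes within distance one of $U_j$. Indeed, the values that define it there are taken within distance $3$ of $M_j$, where $\chi=1$. Hence the supports of the $g_i$ are disjoint, and no edge joins two of them.

Apart from edges inside $V_i$, two kinds of edges contribute to $E(g_i)$.

- By Lemma 3.1(b), the edges from a fixed $y\in U_i\setminus V_i$ to $V_i$ contribute at most $C\omega_i^{-1}E(g_i;V_i\cap B(y,C))$. Each edge of $V_i$ is counted for at most $C\varepsilon\omega_i$ vertices $y$, so the total is at most $C\varepsilon E(g_i;V_i)$.
- By Lemma 3.2(c), edges with both endpoints in pieces of higher dimension contribute at most $C\varepsilon^2r^{m-1}\le C\varepsilon^2\kappa$.

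The function $g=\sum_ig_i$ depends linearly on $f$ and satisfies
$$N^2E(g)\le(1+C\varepsilon)\lambda_k^0+C\kappa,\qquad\|g\|^2\ge1-C\kappa.$$
The min-max principle gives $\lambda_k\le\lambda_k^0+C(\kappa+\varepsilon\lambda_k^0)$.

**Lower bound.** Let $f\in\operatorname{span}(f_1,\dots,f_k)$ with $\|f\|=1$. By the upper bound and Corollary 4.4, $E(f)\le C\varepsilon^2$ and $\|f\|_*\le C$. For an edge between $x\in V_i$ and $y\in V_j$, where $i\ne j$ and $d_i\le d_j$,
$$f(x)^2+f(y)^2\le CW_i^2+2(f(x)-f(y))^2.$$
If $d_i<d_j$, the total weight of such edges is at most $Cn\omega_j\le C\varepsilon W_i^{-2}$. If $d_i=d_j$, it is at most $Cr^mW_i^{-2}$ by Lemma 3.2(a). Thus
$$1-C(\varepsilon+\kappa)\le\|f\|_0^2\le1.\tag{5.1}$$
Since $E^0\le E$, we get $\lambda_k^0\le(1+C(\varepsilon+\kappa))\lambda_k$. Together with the upper bound, this proves the theorem. ∎

### 5.2 Clustering

*Proof of Theorem 2.1.* Let $\Phi=(f_1,\dots,f_K)$. Since $\lambda_{K+1}>0$, the span of $f_1,\dots,f_K$ contains the constants. So $\Phi$ vanishes nowhere, and $\Psi=\Phi/|\Phi|$.

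**Step 1, most points.** Let $\pi_i=\sum_{V_i}\deg_i\asymp W_i^{-2}$. Let $\bar\Phi_i$ be the $\deg_i$-weighted mean of $\Phi$ on $V_i$, and put $v_i=\sqrt{\pi_i}\,\bar\Phi_i$. By Lemma 3.1(b) and $\lambda_K\le C\kappa$,
$$\sum_i\sum_{V_i}\deg_i\cdot|\Phi-\bar\Phi_i|^2\le C\kappa.\tag{5.2}$$
Applying (5.1) to $f=z\cdot\Phi$ gives $\sum_i(z\cdot v_i)^2=1+O(\varepsilon+\kappa)$ for all unit vectors $z\in\mathbb R^K$. By polar decomposition there is an orthonormal basis $e_1,\dots,e_K$ with $|v_i-e_i|\le C(\varepsilon+\kappa)$.

Fix a small constant $\delta\le1/50$. In what follows, constants without a subscript do not depend on $\delta$. Let
$$\Gamma_i=\{y\in V_i:|\sqrt{\pi_i}\,\Phi(y)-e_i|\le\delta\}.$$
By (5.2),
$$\#(V_i\setminus\Gamma_i)\le C\kappa n/\delta^2.\tag{5.3}$$

On $\Gamma_i$ we have $|\Psi-e_i|\le2\delta$. For small $r$, the optimal $K$-means cost is therefore at most $C\delta^2n$. Since $\#\Gamma_i\ge cn$, each $e_i$ has a center within distance $C\delta\le1/4$, and these centers are distinct. After a permutation of the labels,
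$$|\Psi(x)-e_j|\le1/4\quad\Longrightarrow\quad x\text{ receives the label }j.\tag{5.4}$$
Together with (5.3), this gives $\operatorname{err}\le C_\delta\kappa$.

Now suppose that Assumption 3 holds. Fix $i$, take $d=d_i$, and let $Q=Q_J$ with $N/2<2^J\le N$. By Proposition 4.3(i), (5.3) and Corollary 4.4, for $y\in L$,
$$Q(y,V_i\setminus\Gamma_i)\le C\kappa/\delta^2,\qquad|\sqrt{\pi_i}\,\Phi(y)|\le C.\tag{5.5}$$

**Step 2, the case $m_i>2$.** Let $x\in V_i$ with $\operatorname{dist}(x,\Sigma_i)\ge C_{\delta,1}\varrho$. By Proposition 4.3(iv) and (5.5), $Q(x,\Gamma_i)\ge1-2\delta$. Applying Proposition 4.3(ii) to each coordinate, with $\beta4^J\le C\kappa$, we find
$$\sqrt{\pi_i}\,\Phi(x)=e_i+O(\delta).\tag{5.6}$$
By (5.4), $x$ receives the label $i$.

**Step 3, the case $m_i=2$.** We show that (5.6) holds up to a positive scalar factor.

Let $\Lambda\ge2$ and $\varrho\le R\le N/\Lambda$, and define $J(R)$ by $\Lambda R/2<2^{J(R)}\le\Lambda R$. Parts (i) and (iii) of Proposition 4.3, together with Lemma 3.2(a), give
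$$Q_{J(R)}\big(y,\{\operatorname{dist}(\cdot,\Sigma_i)<2R\}\big)\le\delta+CA_\delta^d\Lambda^{-2}.$$
Fix $\Lambda$ so that the right-hand side is at most $2\delta$. If $y\in V_i$ and $\operatorname{dist}(y,\Sigma_i)\ge R\ge C_{\delta,\Lambda}\varrho$, then part (iv) yields
$$Q_{J(R)}\big(y,V_i\cap\{\operatorname{dist}(\cdot,\Sigma_i)\ge2R\}\big)\ge1-3\delta.\tag{5.7}$$

Let $x\in V_i$ with $\operatorname{dist}(x,\Sigma_i)\ge C_{\delta,\Lambda}\varrho$. Start a sub-Markov chain at $x$, and kill it if it leaves $V_i$. It runs in two phases.

1. It takes one step with $Q_{J(R)}$ for each $R=2^lC_{\delta,\Lambda}\varrho\le N/\Lambda$, in the order $l=0,1,\dots$. There are at most $\log_2(1/r)$ such steps.
2. It takes up to $p=\lceil\delta\log(1/r)\rceil$ steps with $Q$, and *succeeds* and stops as soon as one of them lands in $\Gamma_i$.

Let $q$ be the probability of success. If the event in (5.7) occurs at every step of the first phase, the chain ends that phase at distance more than $N/\Lambda$ from $\Sigma_i$. By part (iv) and (5.5), it then succeeds in the next step with probability at least $1/2$. Hence
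$$q\ge\tfrac12(1-3\delta)^{\log_2(1/r)}\ge\tfrac12r^{1/8}.$$
By (5.5), the probability that the chain survives both phases without success is at most $(C\kappa/\delta^2)^p$. For small $r$ this is at most $r$.

We iterate Proposition 4.3(ii) along the chain. Steps into $L\setminus V_i$ are controlled by part (v), which applies by Assumption 3. The numbers $4^J$ used by the chain sum to at most $(p+2)N^2$. Thus the accumulated factors $1+\vartheta$ lie between $1$ and $e^{C\kappa(p+2)}$, which is at most $1+C\delta$ because $\kappa\le C/\log(e/r)$. Since $\sqrt{\pi_i}\,\Phi=e_i+O(\delta)$ on $\Gamma_i$, we obtain
$$\sqrt{\pi_i}\,\Phi(x)=q\,(e_i+O(\delta))+O\big(r+\varepsilon^{1/4}\log(1/r)\big).$$
As $\varepsilon\le r$ and $q\ge r^{1/8}/2$, the last term is at most $\delta q$ for small $r$. Therefore $|\Psi(x)-e_i|\le C\delta$, and $x$ receives the label $i$.

Finally, Lemma 3.2(a) with $\rho=N$ shows that at most $Cnr^{m_i}$ points of $V_i$ lie within distance $C\varrho$ of $\Sigma_i$. ∎

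*Remark 5.1.* For two manifolds with $d_1<d_2$ as in Remark 2.1, the rate $\varepsilon^m$ is exact even without noise. Since $\Sigma_1=\emptyset$, (5.6) holds on all of $V_1$. A vertex $y\in V_2$ within distance $a/2$ of $M_1$ has $\deg_1(y)\ge c\omega_1$. In the eigenvalue equation at $y$, its neighbors in $V_2$ contribute only $O(\omega_2W_2)=O(\varepsilon^{1/2}\omega_1W_1)$. Hence $\Psi(y)=e_1+O(\delta)$, and every such $y$ is mislabeled.

### 5.3 The Bayes risk

*Proof of Theorem 2.2.* Here we use the original units. Given the observations, the labels are independent. For a fixed permutation, each point is mislabeled with conditional probability at least one minus its largest posterior probability. This lower bound depends only on that point's observation and has mean $\mathfrak b$. The number of errors thus stochastically dominates a binomial variable with parameters $n$ and $\mathfrak b$. Chernoff's inequality and a union bound over permutations give the first claim.

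Let $p_i(z)=\alpha_i\mu_i(B(z,\sigma))/|B(0,\sigma)|$. Then
$$\mathfrak b=\int\Big(\sum_lp_l-\max_lp_l\Big)\,dz\ge\int\min\{p_i,p_j\}\,dz .$$
On $S=\{\operatorname{dist}(\cdot,M_j)\le\sigma/2\}$, Assumption 1 and $d_j\le d_i$ give $p_j\ge cp_i$. Moreover, the noise has norm at most $\sigma/4$ with probability $4^{-D}$, so
$$\int_Sp_i\,dz\ge\alpha_i4^{-D}\mu_i(\{\operatorname{dist}(\cdot,M_j)\le\sigma/4\}).$$
This proves the second claim. ∎

### 5.4 Equal dimensions and codimension two

*Proof of Theorem 2.4.* Before dilation, let $M_1$ be the sphere of radius $b\le1/4$ in the $(x_1,x_2,x_5)$-space, centered on the $x_5$-axis at height $b$. Let $M_2$ be the sphere of radius $1/4$ in the $(x_3,x_4,x_5)$-space, centered on that axis at height $-1/4$. Then
$$|x-y|^2\ge|x|^2+|y|^2\qquad(x\in M_1,\ y\in M_2).\tag{5.8}$$
So Assumption 2 holds with $\Sigma_i=\{0\}$, $m=2$ and $r=3\varepsilon$.

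We will choose $b$ small in terms of $\theta$. Constants marked with a star depend only on $a$. Other constants may depend on $b$ and $\theta$, and $o(1)$ refers to $\varepsilon\to0$. The sampling density with respect to area is bounded above and below uniformly in $b$. By scaling, Lemma 3.1 therefore holds with starred constants for radii up to $bN$, and $\pi_1/\pi_2\le C_*b^2$.

The graph is connected, so $f_1$ is constant. By Step 1 of Section 5.2, $|\bar\Phi_1-\bar\Phi_2|\asymp W$. Hence there is an affine function $h$ of $f_2$, with weighted means $1$ on $V_1$ and $0$ on $V_2$, such that
$$\Phi=h\,\pi_1^{-1/2}v_1+(1-h)\,\pi_2^{-1/2}v_2.\tag{5.9}$$
By Corollary 4.4, $|h|\le C$. By (5.2), $h-\mathbf 1_{V_1}\to0$ in $L^2$ of the normalized degree measure.

Let $\bar h$ be the mean of $h$ for that measure. The eigenvalue equation reads $E(h,g)=\varepsilon^2\lambda_2\sum\deg\cdot(h-\bar h)g$. Consequently, for fixed $t$,
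$$g-t\mathbf 1_{V_1}\to0\text{ in }L^2\quad\Longrightarrow\quad E(h,g)=(t+o(1))E(h).\tag{5.10}$$

**Step 1, a lower bound for the energy.** On each sphere, take a chain of at most $C_*\log N$ balls along a meridian, running from distance $C_*$ from the origin to distance $bN/2$. Let each radius be a small fixed multiple of the distance to the origin, and let consecutive balls overlap in a fixed proportion. The enlarged balls from Lemma 3.1(b) then have bounded overlap.

By that lemma with $d=2$, the means of $h$ on consecutive balls differ by at most $C_*\omega^{-1}$ times the square root of the energy in their enlargements. The means on the two first balls differ by at most $C_*\omega^{-1}E(h)^{1/2}$. This follows from the same lemma, since all vertices in $B(0,a/2)$ are joined with weight at least $a$. The mean on each last ball differs from the mean on its sphere by at most $C\omega^{-1}E(h)^{1/2}$.

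The Cauchy–Schwarz inequality gives $1\le(C_*\log N+C)\omega^{-2}E(h)$. For small $\varepsilon$,
$$E(h)\ge c_*\omega^2/\log N.\tag{5.11}$$
Since $\|h-\bar h\|^2\le Cn\omega$, this also proves $\lambda_2\ge c/\log N$.

**Step 2, a distant point where $h$ is not small.** Averaging dyadic cutoffs as in Lemma 3.2(b), we obtain a function $0\le\chi\le1$ that equals $1$ on $V_1\cup B(0,N^{1-\theta})$, vanishes on $V_2\setminus B(0,N^{1-\theta/2})$, and satisfies
$$E(\chi)\le\frac{C_*\omega^2}{\theta\log N}.$$

Fix $t\in(0,1)$, and suppose that $h\le t$ on $V_2\setminus B(0,N^{1-\theta}/2)$. Then $h=h\wedge t$ at both ends of every edge along which $\chi$ varies. By (5.10), $E(h\wedge t)\le E(h,h\wedge t)=(t+o(1))E(h)$. Applying (5.10) also to $\chi$, we get
$$(1+o(1))E(h)=E(h,\chi)=E(h\wedge t,\chi)\le\big((t+o(1))E(h)E(\chi)\big)^{1/2}.$$
With (5.11) this forces $t+o(1)\ge c_*\theta$. We choose $t=c_*\theta/2$, decreasing $c_*$ so that $t<1$. Then for small $\varepsilon$ there is $x\in V_2$ with $|x|>N^{1-\theta}/2$ and $h(x)>t$.

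**Step 3, many such points.** Choose $\delta$ with $\delta\max|h|\le t/8$, and take $J$ maximal with $A_\delta2^J\le N^{1-\theta}/4$. By (5.8), the ball $B(x,A_\delta2^J)$ does not meet $V_1$. Parts (ii) and (iii) of Proposition 4.3, applied to $f_1$ and $f_2$, give
$$t<h(x)=\sum_yQ_J(x,y)h(y)+o(1)\le\frac t2+\frac t8+CQ_J\big(x,V_2\cap\{h>t/2\}\big)+o(1).$$
By part (i), the set $V_2\cap\{h>t/2\}$ has at least $c\,\omega4^J\ge c\,n\varepsilon^{2\theta}$ elements.

On this set, the norm of the second term in (5.9) is at most $C_*b(1+2/t)$ times that of the first. Since $t$ does not depend on $b$, we can fix $b$ so small that $|\Psi-e_1|\le1/4$ there. By (5.4), all these points of $V_2$ receive the label $1$. Exchanging the labels would produce an error of at least $1-C\kappa$. Hence $\operatorname{err}\ge c\,\varepsilon^{2\theta}$. ∎

## A Appendix

### A.1 Volume growth and the Poincaré inequality on the sample

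The following discretization argument is standard; compare [10, 11].

*Proof of Lemma 3.1.* We use the dilated units. Choose a maximal $s$-separated subset of $M_i$ with $s=a/20$, and partition $M_i$ into its Voronoi cells. A cell $F$ with center $z_F$ satisfies $M_i\cap B(z_F,s/3)\subset F\subset B(z_F,s)$, so $\mu_i(F)\asymp\varepsilon^{d_i}$.

Let $\Omega$ be the event that, for every $i$ and every cell $F$ of $M_i$, the number $\#(V_i\cap F)$ is within a factor two of its mean. There are at most $Cn$ cells. Chernoff's inequality and Assumption 4 give the stated probability. Counting cells proves (a).

For (b), let $f_F$ be the average of $f$ over $V_i\cap F$, and let $e_F=E(f;V_i\cap B(z_F,1))$. If $|z_F-z_{F'}|\le3s$, then any two points of $V_i\cap(F\cup F')$ are joined with weight at least $a$. Jensen's inequality gives
$$\omega_i\sum_{V_i\cap F}(f-f_F)^2+\omega_i^2(f_F-f_{F'})^2\le Ce_F.$$

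Put $\psi_F(y)=(2-|y-z_F|/s)_+$ and $u=\sum_Ff_F\psi_F/\sum_F\psi_F$. On $M_i$ the denominator is at least one and has a bounded number of nonzero terms. Hence $u$ is Lipschitz, and
$$|u-f_F|^2+(\operatorname{lip}u)^2\le C\omega_i^{-2}e_F\qquad\text{on }F.$$

For every $t\in\mathbb R$ it follows that
$$\omega_i\sum_{V_i\cap B(x,\rho)}(f-t)^2\le C\sum_{F\cap B(x,\rho)\ne\emptyset}e_F+C\omega_i^2\varepsilon^{-d_i}\int_{B(x,2\rho)}|u-t|^2\,d\mu_i .$$
By Assumption 1, applied with radius $\min\{2\rho,N\}$, the minimum over $t$ of the right-hand side is at most
$$C\rho^2\sum_{F\cap B(x,C\rho)\ne\emptyset}e_F.$$
The balls $B(z_F,1)$ have bounded overlap, which proves (b). ∎
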